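\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tl}{\vartriangleleft}

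\begin{document}

\title{Poles and renormalised values of branched zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clavier, Guo, Paycha and Zhang renormalised the zeta functions of rooted forests by a multivariate minimal subtraction, showed that the values at negative integers are rational, and left open the description of the poles. We determine the poles, and the nature of the values at all integer points, for any finite poset with strict and weak edges. The algebraic tool is a Laurent expansion for families of meromorphic germs whose residues factorise. It shows that on such families the multivariate scheme gives the same values as the one-variable scheme of Connes and Kreimer. The analytic tool is the expansion of the tails of the nested sums, from which we obtain the factorisation of the residues and the exact polar divisor. Combining the two, we prove that the renormalised value at any integer point is a rational linear combination of convergent multiple zeta values multiplied by powers of Euler's constant, with optimal bounds on weight and depth. The rationality theorem is the case of weight zero.
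\end{abstract}

\subjclass[2020]{11M32, 32A20, 81T15, 06A07}
\keywords{branched zeta values, locality, Birkhoff factorisation, linear poles}

\maketitle
\tableofcontents

\section*{Introduction}

A nested sum indexed by a rooted forest can diverge in many nested ways, and for this reason such sums are a convenient place to compare renormalisation methods. The branched zeta function of a forest $F$ is
\[
\zeta_F(s)=\sum_{n}\prod_{v\in F}n_v^{-s_v},
\]
where the positive integers $n_v$ decrease, strictly or weakly, from the roots to the leaves. Ladder trees give the multiple zeta functions $\zeta(s_1,\dots,s_r)=\sum_{n_1>\dots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r}$ and their star versions.

Our point of departure is the work of Clavier, Guo, Paycha and Zhang \cite{CGPZ}. They attach a regulator $z_v$ to each vertex, project the germ $\zeta_F(a+z)$ onto its holomorphic part by means of an inner product, and evaluate at $z=0$. The resulting number $\zeta^{\ren}(F,a)$ is multiplicative on independent forests. Their final theorem \cite[Theorem~5.11]{CGPZ} expresses it through renormalised multiple zeta functions, and states that it is rational if all the $a_v$ are negative integers and the inner product is rational. They leave for later work a precise description of the poles in terms of the tree, and the identification of a class of germs to which the method applies.

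We extend their theorem to \emph{all} integer points. For $a\in\Z^F$, let $k$ be the sum of the positive decorations and $d$ their number. Let $\calz_{k,d}$ be the $\Q$-span of $1$ and the convergent multiple zeta values of weight at most $k$ and depth at most $d$, and let $\gamma$ be Euler's constant. For the canonical inner product we prove (Theorem~\ref{thm:main})
\begin{equation}\label{eq:intro}
\zeta^{\ren}(F,a)\in\sum_{m=0}^{d}\gamma^m\,\calz_{k-m,d-m}.
\end{equation}
The values span the right hand side, so the statement is optimal. For $k=0$ it is the rationality theorem, with zero decorations now allowed. No Stieltjes constant of positive order and no derivative of $\zeta$ is needed in \eqref{eq:intro}, although such numbers do occur in the polar part of the germ. Forests play no special role in the proofs, and we work with any finite poset whose edges are marked strict or weak. This includes the Schur multiple zeta functions of \cite{NPY}.

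Much is known for ladders. Zhao \cite{Zh} obtained their continuation and residues, and Akiyama, Egami and Tanigawa \cite{AET} their exact poles. Laurent type expansions at integer points, with multiple Stieltjes constants as coefficients, are due to Matsumoto, Onozuka and Wakabayashi \cite{MOW} and to Saha \cite{Sa}. Shinohara \cite{Sh} reduced the values at \emph{regular} integer points to multiple zeta values. One-variable renormalisations were given by Guo and Zhang \cite{GZ} and by Manchon and Paycha \cite{MP}; both are rational at non-positive integers. For forests, Clavier \cite{Cl} reduced the convergent values to multiple zeta values, and regularised double shuffle relations are studied in \cite{CCF}. For the different class of zeta functions of root systems, Matuzas \cite{Mat} recently found the polar divisor and a local normal form indexed by flags. As far as we know, \eqref{eq:intro} is new at singular points of mixed sign even for ladders.

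In the algebraic Part 1 we single out \emph{branched families} of germs by a factorisation property of their residues. We
\begin{itemize}
\item give their complete Laurent expansion as a sum over flags (Theorem~\ref{thm:laurent});
\item deduce that their multivariate minimal subtraction agrees with the Birkhoff factorisation \cite{CK1} of their restriction to a line (Theorem~\ref{thm:birkhoff});
\item compute the effect of a change of scale (Proposition~\ref{prop:scale}).
\end{itemize}
The shape of the counterterms and the scaling argument are modelled on the one-variable theory of the $\beta$-function of Connes and Kreimer \cite{CK2}.

Part 2 is analytic. Following the use of tails and truncated sums in \cite{Sa}, we show that the residues of the zeta function of a poset factorise (Proposition~\ref{prop:residue}). We then determine its polar divisor exactly (Theorem~\ref{thm:poles}). For a tree, the poles lie on the hyperplanes $\sum_{v\in U}s_v=|U|-j$, where $U$ is a subtree containing the root and $j\in\Z_{\geq0}$. All of these occur when $|U|\geq3$.

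In Part 3 we put the two parts together. We obtain the Laurent expansion and the renormalised value at every complex point (Theorem~\ref{thm:zetalaurent}), and then \eqref{eq:intro}. Finally we vary the scheme. At non-positive integers all locality evaluators give the same number, and rationality persists for every rational inner product (Corollary~\ref{coro:nonpos}).

Two limitations should be stated. We only treat the decorations $x^{-s}$, and not the general symbols of \cite{CGPZ}. Also, when some decorations are positive, \eqref{eq:intro} needs the regulators to be orthogonal, as the locality framework requires. For other inner products we prove a weaker statement, which involves derivatives (Proposition~\ref{prop:generalQ}), and we show that derivatives do appear.

\part{Algebraic aspects}

This part is independent of zeta functions. We describe the families of germs on which the multivariate minimal subtraction can be computed by a recursion on a poset.

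\section{Posets and meromorphic germs}

\subsection{Trunks and convolution}

Throughout, $P$ is a finite poset. A subset of $P$ is {\bf convex} if it contains every element lying between two of its elements. It is {\bf connected} if its comparability graph is connected. A {\bf trunk} of a convex set $S$ is an upward closed subset $U$ of $S$. We then write $U\tle S$, and $U\tl S$ if moreover $U\neq S$. Both $U$ and $S\setminus U$ are convex. Unless stated otherwise, a rooted forest is ordered so that its roots are maximal. Its non-empty connected trunks are then the subtrees containing a root. For $x\in\C^P$ we set $x_S:=\sum_{v\in S}x_v$.

\begin{defn}
A {\bf family} $f=(f_S)$ is a collection of elements of a commutative $\Q$-algebra indexed by the convex subsets of $P$. It is {\bf normalised} if $f_\emptyset=1$. The {\bf convolution} of two families is
\[
(f\star g)_S:=\sum_{U\tle S}f_U\,g_{S\setminus U}.
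\]
\end{defn}

The convolution is associative. Its unit $e$ is given by $e_\emptyset=1$ and $e_S=0$ otherwise. The normalised families form a group, and $(f^{-1})_S$ is an integer combination of products $\prod_i f_{V_i}$ over partitions of $S$ into convex sets $V_i$. If $b_\emptyset=0$, then $\exp_\star(b):=\sum_m b^{\star m}/m!$ is a finite sum. For forests, $\star$ is dual to the Connes--Kreimer coproduct with the trunk written on the left.

\begin{lem}\label{lem:extremal}
A connected poset $S$ with at least two elements has a maximal or minimal element $v$ such that $S\setminus\{v\}$ is connected.
\end{lem}

\begin{proof}
No element is both maximal and minimal. Let $\Gamma$ be the comparability graph on the set of maximal or minimal elements. For $x\in S$, let $\Gamma_x$ consist of the minimal elements $\leq x$ and the maximal elements $\geq x$. This set has at least two elements and is connected in $\Gamma$, and $\Gamma_x$ meets $\Gamma_y$ if $x\leq y$. Hence $\Gamma$ is connected. Let $v$ be a leaf of a spanning tree of $\Gamma$. Then $\Gamma\setminus\{v\}$ is connected, and every $x\neq v$ is comparable to one of its elements.
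\end{proof}

\subsection{Multivariate minimal subtraction}

Let $\calm_+$ be the algebra of holomorphic germs at $0\in\C^P$, with coordinates $z_v$. Let $\calm$ be the algebra of germs $h/(L_1\cdots L_n)$, where $h\in\calm_+$ and the $L_i$ are non-zero real linear forms. Let $Q$ be an inner product on the space of real linear forms. A {\bf polar germ} is a germ
\[
\frac{h(\ell_1,\dots,\ell_m)}{L_1^{n_1}\cdots L_r^{n_r}},\qquad r\geq1,\quad n_i\geq1,
\]
where $h$ is holomorphic, the $L_i$ are linearly independent, and $Q(\ell_j,L_i)=0$ for all $i,j$. The polar germs span a space $\calm_-^Q$. We quote the following result, with scalars extended from $\R$ to $\C$.

\begin{thm}[{\cite[Theorem~5.3]{GPZ1}}]
We have $\calm=\calm_+\oplus\calm_-^Q$.
\end{thm}

Let $\pi_+^Q$ be the projection onto $\calm_+$ along $\calm_-^Q$, and set $E_Q(f):=(\pi_+^Qf)(0)$. Let $K_Q$ be the field generated by the numbers $Q(z_u,z_v)$.

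\begin{lem}\label{lem:taylor}
Let $L_1,\dots,L_n$ be non-zero linear forms with rational coefficients. For $h\in\calm_+$, the number $E_Q(h/(L_1\cdots L_n))$ is a linear combination of the Taylor coefficients of order $n$ of $h$, with coefficients in $K_Q$ that do not depend on $h$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Collect proportional factors and order the resulting forms. If those present in the denominator are dependent, take a relation $M_0=\sum c_jM_j$ in which $M_0$ is the first form involved, and multiply by $1=\sum c_jM_j/M_0$. This preserves the degree and raises the exponent vector lexicographically. After finitely many steps we are reduced to denominators $M_1^{n_1}\cdots M_r^{n_r}$ of degree $n$ with independent rational forms $M_j$.

Complete the $M_j$ by a basis $\ell$ of their orthogonal complement, defined over $K_Q$. In these coordinates write $h=h(0,\ell)+\sum_jM_jh_j$, assigning each monomial to the first $M_j$ that divides it. The term $h(0,\ell)$ gives a polar germ. The coefficients of order $n-1$ of $h_j$ are $K_Q$-linear in the coefficients of order $n$ of $h$, so the induction hypothesis applies to the other terms.
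\end{proof}

In the locality framework the regulators of distinct vertices are orthogonal. So, except in \S\ref{ss:scheme}, we fix $w\in\R_{>0}^P$ and use the inner product
\[
Q_w(z_u,z_v):=w_v\,\delta_{uv},
\]
writing $\pi_+$ and $E_w$ for the associated maps. The canonical inner product is $w=(1,\dots,1)$.

\section{Branched families of germs}

In a family of germs, it is understood that $f_S$ depends only on the variables $z_v$, $v\in S$. The map $\pi_+$ is applied to each component.

\subsection{Laurent expansions}

Distinct non-empty sets $U$ give distinct hyperplanes $z_U=0$. If $f$ has at most a simple pole along $z_U=0$, we set $\Res_Uf:=(z_Uf)|_{z_U=0}$. We also set $\Delta_S:=\prod_{\emptyset\neq U\tle S}z_U$.

\begin{defn}
A normalised family of germs $\phi$ is {\bf branched} if, for every convex $S$, the germ $\Delta_S\phi_S$ is holomorphic and
\begin{equation}\label{eq:branched}
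\Res_U\phi_S=(\Res_U\phi_U)\,\phi_{S\setminus U}\quad\text{for all }\emptyset\neq U\tle S.
\end{equation}
\end{defn}

\begin{ex}\label{ex:toy}
Let $P$ be a forest, ordered for once with its roots minimal, and let $S_v:=\{u\in S\mid u\geq v\}$. The germs $\phi_S=\prod_{v\in S}\pi/\sin(\pi z_{S_v})$ are those of Kreimer's toy model, renormalised in \cite{CGPZ2}. They form a branched family. Indeed, both sides of \eqref{eq:branched} vanish unless $U=S_u$ for some $u$. In that case, for $v\notin U$, the set $S_v$ contains $U$ or is disjoint from it, so $z_{S_v}=z_{S_v\setminus U}$ on $z_U=0$.
\end{ex}

For $S\neq\emptyset$, let $p_S$ be the projection of $\C^S$ onto the hyperplane $z_S=0$ along $(w_v)_{v\in S}$. Its components $z_v-(w_v/w_S)z_S$ are $Q_w$-orthogonal to $z_S$ and vanish on the line $z=tw$. We call a family $\beta$ of holomorphic germs {\bf transverse} if $\beta_\emptyset=0$ and $\beta_S=\beta_S\circ p_S$ for $S\neq\emptyset$. To such a family we attach the normalised family $C=C(\beta)$ given by
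\begin{equation}\label{eq:C}
C_S:=\sum_{\emptyset=U_0\tl U_1\tl\dots\tl U_r=S}\frac{\beta_{V_1}\cdots\beta_{V_r}}{z_{U_1}\cdots z_{U_r}},\qquad V_i:=U_i\setminus U_{i-1}.
\end{equation}
We call the chains in this sum {\bf flags} and the $V_i$ their {\bf blocks}. With $(Yf)_S:=z_Sf_S$, isolating the last block gives
\begin{equation}\label{eq:YC}
YC=C\star\beta.
\end{equation}

\begin{thm}\label{thm:laurent}
A family $\phi$ is branched if and only if
\[
\phi=C(\beta)\star\psi
\]
for a transverse family $\beta$ and a normalised holomorphic family $\psi$. The pair $(\beta,\psi)$ is then unique. For $U\neq\emptyset$, each term of $C_U\psi_{S\setminus U}$ is a polar germ, so that $\psi=\pi_+\phi$.
\end{thm}

\begin{proof}
{\bf (I) Such families are branched.} The denominators in \eqref{eq:C} divide $\Delta_S$. Let $U$ and $V$ be trunks of $S$, with $U\neq\emptyset$. Only the flags passing through $U$ contribute to $\Res_UC_V$, and on $z_U=0$ we have $z_{U_i}=z_{U_i\setminus U}$ for $U_i\supseteq U$. So $\Res_UC_V$ equals $(\Res_UC_U)\,C_{V\setminus U}$ if $U\subseteq V$, and is zero otherwise. It follows that
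\[
\Res_U(C\star\psi)_S=(\Res_UC_U)\,(C\star\psi)_{S\setminus U}.
\]
The case $S=U$ shows that $\Res_UC_U=\Res_U(C\star\psi)_U$, which proves \eqref{eq:branched}.

{\bf (II) Existence.} Let $\phi$ be branched and $S\neq\emptyset$. Suppose that $\beta$ and $\psi$ have been built on the proper convex subsets of $S$, with $\phi=C\star\psi$ there. Set provisionally $\beta_S=\psi_S=0$, and let $g:=\phi_S-(C\star\psi)_S$. On the poset $S$, both $\phi$ and $C\star\psi$ are branched, and they agree on proper subsets. By \eqref{eq:branched}, $\Res_Ug=0$ for all $\emptyset\neq U\tl S$. Thus the holomorphic germ $\Delta_Sg$ is divisible by each of these $z_U$, and $z_Sg$ is holomorphic. Now redefine
\[
\beta_S:=(z_Sg)\circ p_S,\qquad\psi_S:=g-\beta_S/z_S.
\]
The germ $\psi_S$ is holomorphic, because $z_Sg-\beta_S$ vanishes on $z_S=0$. The new values add $\beta_S/z_S+\psi_S=g$ to $(C\star\psi)_S$, as required.

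{\bf (III) Uniqueness.} In the term of $C_U\psi_{S\setminus U}$ indexed by a flag, the forms $z_{U_i}$ are independent and span the same space as the $z_{V_i}$. The numerator is holomorphic in the components of the $p_{V_i}$ and in the $z_v$ with $v\in S\setminus U$. All of these are orthogonal to every $z_{V_j}$, so the term is a polar germ. Hence $\psi=\pi_+\phi$, then $C=\phi\star\psi^{-1}$, and finally $\beta=C^{-1}\star YC$.
\end{proof}

Since $\Res_S\phi_S=\Res_SC_S$, Eq.~\eqref{eq:YC} computes $\beta$ from the residues alone:
\begin{equation}\label{eq:beta}
\beta_S=\Big(\Res_S\phi_S-\sum_{\emptyset\neq U\tl S}C_U\,\beta_{S\setminus U}\big|_{z_S=0}\Big)\circ p_S.
\end{equation}

We call a normalised family {\bf multiplicative} if $f_S=f_{S_1}f_{S_2}$ whenever $S$ is the disjoint union of two trunks $S_1$ and $S_2$.

\begin{prop}\label{prop:connected}
If a branched family $\phi$ is multiplicative, then so is $\psi$, and $\beta_S=0$ unless $S$ is connected.
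\end{prop}

\begin{proof}
Let $S=S_1\sqcup S_2$ with non-empty trunks $S_1,S_2$. The trunks of $S$ are the sets $U_1\sqcup U_2$ with $U_i\tle S_i$. Hence the multiplicative families are stable under convolution and, by induction on $|S|$, under inversion. A polar germ in the variables of $S_1$, multiplied by a polar or holomorphic germ in those of $S_2$, is polar. So $\psi$ is multiplicative, and therefore so are $C$ and $C^{-1}$. Expanding $\beta=C^{-1}\star YC$ and using $z_{S\setminus U}=z_{S_1\setminus U_1}+z_{S_2\setminus U_2}$, we get $\beta_S=\beta_{S_1}e_{S_2}+e_{S_1}\beta_{S_2}=0$.
\end{proof}

\subsection{From several variables to one}

Let $f$ be a normalised family of meromorphic germs in one variable $t$. Its {\bf Birkhoff factorisation} \cite{CK1} is the unique pair of normalised families with $f=f_-^{-1}\star f_+$ such that $(f_+)_S$ is holomorphic and $(f_-)_S\in t^{-1}\C[t^{-1}]$ for $S\neq\emptyset$. For a branched family $\phi=C(\beta)\star\psi$, we set
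\[
b_S:=\beta_S(0).
\]

\begin{thm}\label{thm:birkhoff}
Let $\phi$ be branched and let $f(t):=\phi(tw)$. Then $f_+(t)=(\pi_+\phi)(tw)$, and
\begin{equation}\label{eq:Cline}
(f_-^{-1})_S=C_S(tw)=\sum_{\emptyset=U_0\tl\dots\tl U_r=S}\frac{b_{V_1}\cdots b_{V_r}}{w_{U_1}\cdots w_{U_r}}\;t^{-r}.
\end{equation}
In particular, $E_w(\phi_S)=(f_+)_S(0)$.
\end{thm}

\begin{proof}
The line $z=tw$ lies in no hyperplane $z_U=0$, and $p_V$ vanishes on it. This gives the formula for $C_S(tw)$, which lies in $t^{-1}\C[t^{-1}]$ for $S\neq\emptyset$. The same then holds for $C(tw)^{-1}$. So $f=C(tw)\star\psi(tw)$ is the Birkhoff factorisation.
\end{proof}

\begin{rk}
In \cite{CGPZ1}, $\pi_+\phi$ is identified with the holomorphic factor of a Birkhoff factorisation in \emph{several} variables. The passage to one variable is a different matter, and it fails without \eqref{eq:branched}. On the chain $1>2$, take $\phi_{\{1\}}=\phi_{\{2\}}=0$ and $\phi_{\{1,2\}}=z_2/z_1$. The two schemes give $0$ and $w_2/w_1$.
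\end{rk}

For $\tau\in\C$, set $(\theta_\tau f)_S:=e^{\tau z_S}f_S$. This is an automorphism of the convolution algebra.

\begin{prop}\label{prop:scale}
If $\phi$ is branched, then $E_w(\theta_\tau\phi)=\exp_\star(\tau b)\star E_w(\phi)$.
\end{prop}

\begin{proof}
Let $F_\tau:=C^{-1}\star\theta_\tau C$. Then $F_0=e$, and by \eqref{eq:YC},
\[
\partial_\tau F_\tau=C^{-1}\star\theta_\tau(YC)=F_\tau\star\theta_\tau\beta.
\]
As $\beta_\emptyset=0$, integrating in $\tau$ shows by induction on $|S|$ that $(F_\tau)_S$ is holomorphic. At $z=0$ the equation gives $F_\tau(0)=\exp_\star(\tau b)$. Now $\theta_\tau\phi=C\star(F_\tau\star\theta_\tau\psi)$, so Theorem~\ref{thm:laurent} yields $\pi_+\theta_\tau\phi=F_\tau\star\theta_\tau\psi$. We conclude by evaluating at zero.
\end{proof}

\part{Analytic aspects}

We cut the nested sums at a height $N$. The tails carry the poles, and the truncated sums carry the multiple zeta values. For ladders, this cutting is the basis of \cite{Sa}.

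\section{The poles of the zeta function of a marked poset}

\subsection{Tails and meromorphic continuation}

From now on, each edge of the Hasse diagram of $P$ is marked {\bf strict} or {\bf weak}. The Hasse diagram of a convex subset is an induced subgraph of that of $P$, and inherits the marking.

\begin{defn}
A map $n:S\to\Z_{\geq1}$ is {\bf admissible} if $n_u\geq n_v$ whenever $u$ covers $v$, with strict inequality on strict edges. For an integer $N\geq1$ and $\Re s_v>1$, we define the {\bf tail} and the {\bf truncated sum}
\[
T_S(N;s):=\sum_{\min n\geq N}\ \prod_{v\in S}n_v^{-s_v},\qquad
H_S(N;s):=\sum_{\max n<N}\ \prod_{v\in S}n_v^{-s_v},
\]
where $n$ runs over the admissible maps, and $T_\emptyset=H_\emptyset=1$. We set $\zeta_S(s):=T_S(1;s)$.
\end{defn}

These are multiplicative families, and $H_S(N;s)$ is entire in $s$. Set $D_S(N):=\delta_SN^{-s_S}$, where $\delta_S=1$ if $S$ contains no strict edge and $\delta_S=0$ otherwise. For an admissible map, $\{v\mid n_v\geq N\}$ is a trunk, and the edges leaving it impose no further condition. Hence
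\begin{equation}\label{eq:chen}
\zeta=T(N)\star H(N),\qquad T(N)=T(N+1)\star D(N),\qquad H(N+1)=D(N)\star H(N).
\end{equation}

Let $\cala$ be a locally finite set of affine hyperplanes in $\C^P$. For a compact set $X$, let $\Pi_X$ be the product of the equations of those that meet $X$. A meromorphic function has {\bf simple poles on $\cala$} if its product with $\Pi_X$ is holomorphic near $X$, for every $X$. Let $f(N;s)$ and $c_j(s)$ be such functions, and let $L$ be an affine form. We write
\[
f(N)\sim\sum_{j\geq0}c_j\,N^{-L-j}\quad\text{relative to }\cala
\]
if, for every $X$, every $A>0$ and all large $J$, we have $\Pi_X\cdot\big(f(N)-\sum_{j<J}c_jN^{-L-j}\big)=O(N^{-A})$ uniformly on $X$. The basic example is the Euler--Maclaurin expansion of the Hurwitz zeta function $\zeta_{\rm H}(\sigma,N)=\sum_{n\geq N}n^{-\sigma}$, whose only pole is $\sigma=1$, with residue $1$:
\begin{equation}\label{eq:EM}
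\zeta_{\rm H}(\sigma,N)\sim N^{1-\sigma}\Big(\frac1{2N}+\sum_{i\geq0}q_i(\sigma)N^{-2i}\Big).
\end{equation}
Here $q_0(\sigma)=1/(\sigma-1)$, and $q_i(\sigma)=\frac{B_{2i}}{(2i)!}\,\sigma(\sigma+1)\cdots(\sigma+2i-2)$ for $i\geq1$. None of the $q_i$ is constant, since the Bernoulli numbers $B_{2i}$ are non-zero.

\begin{lem}\label{lem:sum}
Let $L$ be a non-constant rational affine form such that no hyperplane of $\cala$ is parallel to $L=0$. Suppose that $f(n)\sim\sum_jg_j\,n^{-1-L-j}$ relative to $\cala$, with $g_j\in\Q(s)$. Then $F(N):=\sum_{n\geq N}f(n)$, defined for $\Re L>0$, extends meromorphically to $\C^P$. Relative to $\cala\cup\{L+j=0\}_{j\geq0}$, it has an expansion $F(N)\sim\sum_jc_jN^{-L-j}$ with $c_j\in\Q(s)$. Moreover, $(L+j)F(N)=g_j$ on $L+j=0$.
\end{lem}

\begin{proof}
Let $r_J(n)$ be the remainder after $J$ terms of the expansion of $f(n)$. For $\Re L>0$ we have
\[
F(N)=\sum_{j<J}g_j\,\zeta_{\rm H}(1+L+j,N)+\sum_{n\geq N}r_J(n).
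\]
Let $X$ be any closed ball and take $J$ large. After multiplication by $\Pi_X$, the last series converges uniformly on $X$ and is $O(N^{-A})$. Letting the ball grow gives the continuation and the residues, and \eqref{eq:EM} gives the expansion.
\end{proof}

Set $L_{U,j}(s):=s_U-|U|+j$. Let $\cala_S$ be the set of hyperplanes $L_{U,j}=0$ with $\emptyset\neq U\tle S$ and $j\in\Z_{\geq0}$. We write $\Res_{U,j}f$ for the restriction of $L_{U,j}f$ to $L_{U,j}=0$.

\begin{prop}\label{prop:tail}
The tail $T_S(N)$ extends meromorphically, with simple poles on $\cala_S$, and
\begin{equation}\label{eq:tail}
T_S(N)\sim\sum_{j\geq0}c_{S,j}\,N^{|S|-s_S-j}\quad\text{relative to }\cala_S,
\end{equation}
with $c_{S,j}\in\Q(s_v,\,v\in S)$. For $S\neq\emptyset$, the residue $\rho_{S,j}:=\Res_{S,j}T_S(N)$ is independent of $N$, and is a rational function of the $s_v$, $v\in S$, defined over $\Q$.
\end{prop}

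\begin{proof}
We use induction on $|S|$, the empty set being trivial. By \eqref{eq:chen}, in the domain of convergence,
\[
T_S(N)=\sum_{n\geq N}f(n),\qquad f(n):=\sum_{V\tl S}\delta_{S\setminus V}\,n^{-s_{S\setminus V}}\,T_V(n+1).
\]
Insert \eqref{eq:tail} for each $V$, and expand the powers of $n+1$ by the binomial series. The term indexed by $V$ then has an expansion in the powers $n^{-L_{S,0}-|S\setminus V|-j}$, $j\geq0$, and $|S\setminus V|\geq1$. So Lemma~\ref{lem:sum} applies with $L=L_{S,0}$ and $\cala=\bigcup_{V\tl S}\cala_V$.
\end{proof}

The identities \eqref{eq:chen} now hold between meromorphic functions.

\begin{rk}\label{rk:source}
Suppose that $s_V\notin\Z$ for all non-empty $V$. In $H(N)=T(N)^{-1}\star\zeta$, the term indexed by a trunk $U\neq\emptyset$ has an expansion in the powers $N^{|U|-s_U-j}$, none of which is constant. So $\zeta_S(s)$ is the finite part of $H_S(N;s)$, and of $H_S(N+1;s)$, as $N\to\infty$. For a forest with all edges strict, or all edges weak, the germ $\zeta_P(a+z)$ is therefore the regularised branched zeta function of \cite{CGPZ}, up to the sign conventions for $a$ and $z$. The sign of $z$ does not affect $E_Q$.
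\end{rk}

\subsection{Factorisation of the residues}

\begin{prop}\label{prop:residue}
For $\emptyset\neq U\tle S$ and $j\geq0$, we have
\[
\Res_{U,j}T_S(N)=\rho_{U,j}\,T_{S\setminus U}(N).
\]
In particular, $\Res_{U,j}\zeta_S=\rho_{U,j}\,\zeta_{S\setminus U}$.
\end{prop}

\begin{proof}
We use induction on $|S\setminus U|$. The case $S=U$ is Proposition~\ref{prop:tail}. Let $S\neq U$ and set $R_V(N):=\Res_{U,j}T_V(N)$ for $V\tle S$. This vanishes unless $U\subseteq V$. By \eqref{eq:chen} and the induction hypothesis,
\begin{align*}
R_S(N)-R_S(N+1)&=\rho_{U,j}\sum_{U\tle V\tl S}T_{V\setminus U}(N+1)\,D_{S\setminus V}(N)\\
&=\rho_{U,j}\big(T_{S\setminus U}(N)-T_{S\setminus U}(N+1)\big).
\end{align*}
So $R_S(N)-\rho_{U,j}T_{S\setminus U}(N)$ does not depend on $N$. Take a point of $L_{U,j}=0$ that lies on no other hyperplane of $\cala_S\cup\cala_{S\setminus U}$ and satisfies $s_{S\setminus U}\notin\Z$. Such points are dense in the hyperplane. At such a point, by \eqref{eq:tail}, the difference has an asymptotic expansion in powers $N^{m-s_{S\setminus U}}$ with $m\in\Z$. None of these is constant, so the difference is zero.
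\end{proof}

\subsection{The exact polar divisor}

For a strict ladder, the following statement is the theorem of \cite{AET}.

\begin{thm}\label{thm:poles}
The polar divisor of $\zeta_P$ consists exactly of the hyperplanes $s_U=|U|-j$, each with multiplicity one, where $U$ is a non-empty connected trunk of $P$ and
\[
j=0\ \text{ if }|U|=1,\qquad j\in\{0,1,2,4,6,8,\dots\}\ \text{ if }|U|=2,\qquad j\in\Z_{\geq0}\ \text{ if }|U|\geq3.
\]
In particular, it does not depend on the marking.
\end{thm}

\begin{proof}
The function $\zeta_{P\setminus U}$ is not zero, being positive at large real arguments. By Propositions~\ref{prop:tail} and \ref{prop:residue}, we only have to decide when $\rho_{U,j}\neq0$. If $U$ is disconnected, then $\zeta_U$ is a product of functions of proper subsets of the variables, so $\rho_{U,j}=0$. Let $U$ be connected.

{\bf (I) At most three vertices.} A Hasse diagram has no triangle, so that of $U$ is a star with some centre $c$. Thus $\zeta_U=\sum_{n\geq1}n^{-s_c}\prod_{u\neq c}A_u(n)$. Here $A_u(n)$ is $\widetilde A_u(n)$ if $u>c$, and $\zeta(s_u)-\widetilde A_u(n)$ if $u<c$, where $\widetilde A_u(n)$ is either $\zeta_{\rm H}(s_u,n)$ or $\zeta_{\rm H}(s_u,n+1)$. By \eqref{eq:EM},
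\[
\widetilde A_u(n)\sim n^{1-s_u}\Phi_u(1/n),\qquad\Phi_u(x):=\frac{\epsilon_u}2\,x+\sum_{i\geq0}q_i(s_u)\,x^{2i},\qquad\epsilon_u=\pm1.
\]
Expand the product of the $A_u$, and apply Lemma~\ref{lem:sum} to each series $\sum_nn^{-s_c}\prod_{u\in I}\widetilde A_u(n)$ with $I\subseteq U\setminus\{c\}$. Only $I=U\setminus\{c\}$ can give a pole along $L_{U,j}=0$. So, up to sign, $\rho_{U,j}$ is the coefficient of $x^j$ in $\prod_{u\neq c}\Phi_u(x)$. The $s_u$ with $u\neq c$ are free coordinates on the hyperplane. This settles $|U|=1$ and $|U|=2$.

Let $U=\{c,u,v\}$. For $j=2i+1$ the coefficient is $\frac12\big(\epsilon_uq_i(s_v)+\epsilon_vq_i(s_u)\big)$, which is non-zero because $q_i$ is not constant. For $j=2i$ the coefficient has a pole at $s_u=1$ with residue $q_i(s_v)\neq0$.

{\bf (II) At least four vertices.} We use induction on $|U|$. By Lemma~\ref{lem:extremal}, we can write $U=U'\sqcup U''$ with $U'\tl U$, where one of the two sets is a singleton and the other is connected. Write $j=j'+j''$, giving $0$ to the singleton and $j$ to the other set. Then $\rho_{U',j'}\neq0$ and $\rho_{U'',j''}\neq0$. Hence $\Res_{U',j'}\zeta_U=\rho_{U',j'}\,\zeta_{U''}$ has a pole along
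\[
Z:=\{L_{U',j'}=L_{U'',j''}=0\}.
\]
So $L_{U',j'}\zeta_U$ is not holomorphic at a generic point of $Z$. Thus $Z$ lies in a second polar hyperplane $L_{V,i}=0$ of $\zeta_U$, with $V\tle U$. The form $L_{V,i}$ is a linear combination of $L_{U',j'}$ and $L_{U'',j''}$, so $(V,i)$ is $(U'',j'')$ or $(U,j)$. But $U''$ is not a trunk of $U$, since $U'$ is one and $U$ is connected. Therefore $\rho_{U,j}\neq0$.
\end{proof}

\section{Truncated sums at integer points}

Let $a\in\Z^P$. The {\bf weight} and the {\bf depth} of $S$ are
\[
\wt(S):=\sum_{v\in S}\max(a_v,0),\qquad\dep(S):=\#\{v\in S\mid a_v>0\}.
\]
For a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, of weight $|\bk|:=\sum k_i$ and depth $r$, set
\[
\eta_\bk(N):=\sum_{N>n_1>\dots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r},\qquad\eta_\emptyset:=1.
\]
We write $\bk':=(k_2,\dots,k_r)$. Let $\calh_{k,d}$ be the $\Q[N]$-span of the sequences $\eta_\bk$ of weight at most $k$ and depth at most $d$. In particular, $\calh_{0,0}=\Q[N]$.

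\begin{lem}\label{lem:harmonic}
The sequence $H_S(N;a)$ lies in $\calh_{\wt(S),\dep(S)}$.
\end{lem}

\begin{proof}
Write $(\Sigma f)(N):=\sum_{1\leq n<N}f(n)$. We claim that $\Sigma(n^{-m}\eta_\bk)$ lies in $\calh_{|\bk|+m,\,r+1}$ if $m>0$, and in $\calh_{|\bk|,r}$ if $m\leq0$. In the first case it equals $\eta_{(m,\bk)}$. In the second case $q:=\Sigma(n^{-m})$ is a rational polynomial, which settles $r=0$. For $r\geq1$, exchanging the two outer sums gives
\[
\Sigma(n^{-m}\eta_\bk)=q\,\eta_\bk-\Sigma\big(q(n+1)\,n^{-k_1}\eta_{\bk'}\big).
\]
The last term is a combination of sequences $\Sigma(n^{-m'}\eta_{\bk'})$ with $m'\leq k_1$, so the claim follows by induction on $r$.

By \eqref{eq:chen}, for $S\neq\emptyset$ we have $H_S=\sum_{\emptyset\neq U\tle S}\delta_U\,\Sigma(n^{-a_U}H_{S\setminus U})$. Here $a_U\leq\wt(U)$, and $a_U>0$ implies $\dep(U)\geq1$. The lemma follows from the claim by induction on $|S|$.
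\end{proof}

Set $\Lambda:=\log N+\gamma$, and let $W\subseteq\C$ be a $\Q$-vector space. We say that a sequence has an {\bf expansion over $W$} if it has an asymptotic expansion $\sum_{m\leq m_0}p_m(\Lambda)N^m$ as $N\to\infty$, with $m\in\Z$ and with polynomials $p_m$ whose coefficients lie in $W$. Such an expansion is unique, and expansions can be multiplied. For the sequences $\eta_\bk$ the next statement is essentially known, see \cite{CEMP,IKZ}. We include a proof in order to keep track of the depth.

\begin{prop}\label{prop:Hexp}
The sequence $H_S(N;a)$ has an expansion over $\calz_{\wt(S),\dep(S)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:harmonic}, it is enough to show that $\eta_\bk$ has an expansion over $\calz_{|\bk|,r}$. We use induction on $r$ and then on the number $\nu$ of leading ones in $\bk$. The case $r=0$ is trivial.

If $\nu=0$, then $\eta_\bk(N)=\zeta(\bk)-\sum_{n\geq N}n^{-k_1}\eta_{\bk'}(n)$. As $\eta_{\bk'}$ grows at most like a power of $\log N$, the expansion of the summand involves only terms $n^m(\log n+\gamma)^l$ with $m\leq-2$. The derivatives of such a term, and its primitive vanishing at infinity, are rational combinations of terms of the same form, now with $m\leq-1$. The Euler--Maclaurin formula therefore gives the expansion.

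If $\nu\geq1$, multiplying out the sums gives $\eta_{(1)}\eta_{\bk'}=\nu\,\eta_\bk+\sum\eta_{\mathbf l}$. Each $\mathbf l$ has weight $|\bk|$, and has either depth $r-1$, or depth $r$ and $\nu-1$ leading ones. Since $\eta_{(1)}\sim\Lambda-\frac1{2N}-\sum_{i\geq1}\frac{B_{2i}}{2i}N^{-2i}$ has an expansion over $\Q$, the induction hypothesis applies.
\end{proof}

\part{Renormalised branched zeta values}

We now apply Part 1 to the germs of Part 2, first at an arbitrary point and then at integer points.

\section{The renormalised values}

\subsection{Laurent expansion at an arbitrary point}

\begin{defn}
For $a\in\C^P$ and $S$ convex, the {\bf renormalised value} is
\[
\zeta_w^{\ren}(S,a):=E_w\big(\zeta_S(a+z)\big).
\]
We write $\zeta^\ren_w$ for the family of these numbers, and drop $w$ when $w=(1,\dots,1)$. A set $V$ is {\bf resonant} if $|V|-a_V\in\Z_{\geq0}$.
\end{defn}

By Remark~\ref{rk:source}, for forests $\zeta^\ren$ is the renormalised branched zeta value of \cite{CGPZ}.

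\begin{thm}\label{thm:zetalaurent}
Let $P$ be a marked poset, $a\in\C^P$ and $w\in\R_{>0}^P$.
\begin{enumerate}
\item The family $\zeta(a+z)$ is branched. With $\psi_S:=\pi_+\big(\zeta_S(a+z)\big)$, we have
\begin{equation}\label{eq:zetalaurent}
\zeta_P(a+z)=\psi_P+\sum_{r\geq1}\ \sum_{\emptyset=U_0\tl\dots\tl U_r\tle P}\frac{\beta_{V_1}\cdots\beta_{V_r}}{z_{U_1}\cdots z_{U_r}}\;\psi_{P\setminus U_r}.
\end{equation}
Each $\beta_V$ is a rational function with coefficients in $\Q(a,w)$, holomorphic at zero and given by \eqref{eq:beta}. It vanishes unless $V$ is connected and resonant.
\item The number $\zeta_w^\ren(P,a)$ is the value at $t=0$ of the holomorphic factor in the Birkhoff factorisation of $t\mapsto\zeta(a+tw)$.
\end{enumerate}
\end{thm}

\begin{proof}
A hyperplane $L_{U,j}=0$ passes through $a$ exactly when $j=|U|-a_U$, and then $L_{U,j}(a+z)=z_U$. By Propositions~\ref{prop:tail} and \ref{prop:residue}, the family is branched. The residue $\Res_U\zeta_U(a+z)$ is $\rho_{U,|U|-a_U}(a+z)$ if $U$ is resonant, and zero otherwise. Theorem~\ref{thm:laurent} gives \eqref{eq:zetalaurent}. Induction on \eqref{eq:beta} shows that $\beta_V$ is rational over $\Q(a,w)$. The same induction shows that $\beta_V=0$ for non-resonant $V$, because a disjoint union of resonant sets is resonant. Connectedness is Proposition~\ref{prop:connected}, and (ii) is Theorem~\ref{thm:birkhoff}.
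\end{proof}

For a tree, the sum in \eqref{eq:zetalaurent} thus runs over the ways of growing a trunk from the root by attaching one resonant subtree at a time.

\subsection{The values at integer points}

Let $a\in\Z^P$ and $K:=\Q(w)$. By Theorem~\ref{thm:zetalaurent}, the numbers $b_V=\beta_V(0)$ lie in $K$. We introduce the {\bf renormalised tails}
\[
G^\tau_S(N):=E_w\big(e^{\tau z_S}\,T_S(N;a+z)\big).
\]
By \eqref{eq:chen}, we have $T(N;a+z)=C\star\big(\psi\star H(N;a+z)^{-1}\big)$, and the second factor is holomorphic. By Theorem~\ref{thm:laurent}, the tails form a branched family with the same $\beta$ as $\zeta(a+z)$. Proposition~\ref{prop:scale} then gives
\begin{equation}\label{eq:G}
G^\tau(N)\star H(N;a)=\exp_\star(\tau b)\star\zeta_w^\ren.
\end{equation}

\begin{lem}\label{lem:G}
There are polynomials $p_{S,j}$ with coefficients in $K$, independent of $\tau$, such that
\[
G_S^\tau(N)\sim\sum_{j\geq0}p_{S,j}(\log N-\tau)\,N^{|S|-a_S-j}.
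\]
\end{lem}

\begin{proof}
By \eqref{eq:tail}, uniformly for $z$ in a small polydisc,
\[
\Delta_S\,e^{\tau z_S}\,T_S(N;a+z)=\sum_{j<J}\Delta_S\,c_{S,j}(a+z)\,e^{-(\log N-\tau)z_S}\,N^{|S|-a_S-j}+O(N^{-A})
\]
for large $J$. Each $\Delta_S\,c_{S,j}(a+z)$ is a rational function over $\Q$ that is holomorphic at zero, so its Taylor coefficients are rational. By Cauchy's estimates we may take Taylor coefficients term by term. Lemma~\ref{lem:taylor}, applied with the denominator $\Delta_S$, gives the result.
\end{proof}

\begin{lem}\label{lem:bzero}
If $\dep(S)=0$, then $b_S=0$.
\end{lem}

\begin{proof}
We work in the poset $S$, all of whose subsets have weight and depth zero. By Lemma~\ref{lem:harmonic} and \eqref{eq:G}, every component of $G^\tau(N)$ is a polynomial in $N$. So the polynomials in Lemma~\ref{lem:G} are constants, and $G^\tau(N)$ does not depend on $\tau$. By \eqref{eq:G}, neither does $\exp_\star(\tau b)$, whence $b=0$.
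\end{proof}

We can now prove the main result. We write $K\calz_{k,d}$ for the $K$-span of $\calz_{k,d}$.

\begin{thm}\label{thm:main}
Let $P$ be a marked poset and $a\in\Z^P$. Let $w\in\R_{>0}^P$, $K=\Q(w)$, $k=\wt(P)$ and $d=\dep(P)$.
\begin{enumerate}
\item For every convex $S$, the number $\overline\zeta_S:=E_w\big(e^{-\gamma z_S}\zeta_S(a+z)\big)$ lies in $K\calz_{\wt(S),\dep(S)}$.
\item We have $\zeta_w^\ren=\exp_\star(\gamma b)\star\overline\zeta$, and
\[
\zeta_w^\ren(P,a)\in\sum_{m=0}^d\gamma^m\,K\calz_{k-m,d-m}.
\]
\item The function $t\mapsto\zeta_P(a+tw)$ has a pole of order at most $d$ at $t=0$.
\item These bounds are optimal. For any $k\geq d\geq0$, the values $\zeta^\ren(F,a)$ of the forests with strict edges, of weight at most $k$ and depth at most $d$, span over $\Q$ exactly the space $\sum_{m=0}^d\gamma^m\calz_{k-m,d-m}$. The order $d$ in {\rm(iii)} is attained.
\end{enumerate}
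\end{thm}

\begin{proof}
(i) By Proposition~\ref{prop:scale} and \eqref{eq:G} with $\tau=-\gamma$, we have, for every $N$,
\[
\overline\zeta_S=\sum_{U\tle S}G_U^{-\gamma}(N)\,H_{S\setminus U}(N;a).
\]
By Lemma~\ref{lem:G}, the first factor has an expansion over $K$. By Proposition~\ref{prop:Hexp}, the second has an expansion over $\calz_{\wt(S),\dep(S)}$. The left hand side does not depend on $N$, so it is the coefficient of $\Lambda^0N^0$ in the expansion of the right hand side. This coefficient is a finite sum of products of coefficients of the factors.

(ii) The identity is Proposition~\ref{prop:scale}. It reads
\[
\zeta_w^\ren(P,a)=\sum_{m\geq0}\frac{\gamma^m}{m!}\sum_{U\tle P}(b^{\star m})_U\,\overline\zeta_{P\setminus U}.
\]
If $(b^{\star m})_U\neq0$, then $U$ is a disjoint union of $m$ blocks $V_i$ with $b_{V_i}\neq0$. By Lemma~\ref{lem:bzero}, each block contains a positive decoration. So $P\setminus U$ has weight at most $k-m$ and depth at most $d-m$, and (i) applies.

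(iii) For the same reason, only flags with at most $d$ blocks contribute to \eqref{eq:Cline}.

(iv) One inclusion is (ii). Conversely, take the union of $m$ isolated vertices decorated by $1$ and of a strict ladder, possibly empty, decorated by $\bk$ with $k_1\geq2$. This forest has weight $m+|\bk|$ and depth $m+r$. By Proposition~\ref{prop:connected}, its value is $\gamma^m\zeta(\bk)$. Finally, $d$ isolated vertices decorated by $1$ give $\zeta(1+t)^d$, which has a pole of order $d$.
\end{proof}

\begin{rk}
Euler's constant thus enters only through a change of scale. The factor $e^{-\gamma z_S}$ removes it, as in the modified minimal subtraction of quantum field theory.
\end{rk}

\subsection{Changing the scheme}\label{ss:scheme}

We first allow an arbitrary inner product.

\begin{prop}\label{prop:generalQ}
Let $a\in\Z^P$, let $Q$ be any inner product, and let $\psi$ be the holomorphic part of $\zeta(a+z)$ for the canonical one. Then $E_Q\big(\zeta_P(a+z)\big)$ is a $K_Q$-linear combination of the derivatives at zero of order at most $\dep(U)$ of the germs $\psi_{P\setminus U}$, for $U\tle P$.
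\end{prop}

\begin{proof}
Consider a term of \eqref{eq:zetalaurent} with $r$ blocks and $U_r=U$. By Lemma~\ref{lem:taylor}, its image under $E_Q$ is a $K_Q$-linear combination of the Taylor coefficients of order $r$ of $\beta_{V_1}\cdots\beta_{V_r}\psi_{P\setminus U}$. The product $\beta_{V_1}\cdots\beta_{V_r}$ has rational Taylor coefficients. By Lemma~\ref{lem:bzero}, it vanishes at zero to order at least $r-\dep(U)$.
\end{proof}

We can also change the linear form $E_w$. Following \cite{GPZ2}, a {\bf locality evaluator} is a linear form $\mathcal E$ on $\calm$ that evaluates holomorphic germs at zero, and satisfies $\mathcal E(fg)=\mathcal E(f)\mathcal E(g)$ whenever $f$ and $g$ depend on $Q_w$-orthogonal spaces of linear forms. Applying $\mathcal E$ to \eqref{eq:zetalaurent} gives, for every $a\in\C^P$,
\begin{equation}\label{eq:evaluator}
\mathcal E\big(\zeta_P(a+z)\big)=\sum_{r\geq0}\ \sum_{\emptyset=U_0\tl\dots\tl U_r\tle P}\mathcal E\Big(\frac1{z_{U_1}\cdots z_{U_r}}\Big)\,b_{V_1}\cdots b_{V_r}\;\zeta_w^\ren(P\setminus U_r,a).
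\end{equation}

\begin{coro}\label{coro:nonpos}
Let $P$ be a marked poset and $a\in\Z_{\leq0}^P$.
\begin{enumerate}
\item We have $\zeta_w^\ren(P,a)=\lim_{t\to0}\zeta_P(a+tw)\in\Q(w)$.
\item Every locality evaluator takes this same value on $\zeta_P(a+z)$.
\item For every inner product $Q$, the number $E_Q\big(\zeta_P(a+z)\big)$ lies in $K_Q$. In particular, it is rational if $Q$ is rational.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma~\ref{lem:bzero}, $b=0$. So $C(tw)=e$ by \eqref{eq:Cline}, and (i) follows from Theorems~\ref{thm:birkhoff} and \ref{thm:main}. Item (ii) follows from \eqref{eq:evaluator}. In Proposition~\ref{prop:generalQ} only the numbers $\psi_{P\setminus U}(0)$ occur, and these are rational by (i). This proves (iii).
\end{proof}

For ladders, the existence and rationality of the limits in (i) are known from \cite{MP}. The corollary shows that, on ladders with non-positive decorations, the values of \cite{CGPZ} are the diagonal limits considered in \cite{AET}.

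\subsection{Examples}

All edges are strict in the following examples.

\begin{ex}
Let $P$ be the tree with root $0$ and two leaves $1,2$, and let $a=(0,1,1)$. The residues computed in the proof of Theorem~\ref{thm:poles}, inserted in \eqref{eq:beta}, give $\beta_{\{1\}}=\beta_{\{2\}}=1$ and $\beta_{\{0,1\}}=\beta_{\{0,2\}}=-\frac12$, all other $\beta_V$ being zero. With $h(x):=\zeta(1+x)-1/x$, Eq.~\eqref{eq:zetalaurent} reads
\[
\zeta_P(a+z)=\psi_P-\frac{h(z_2)}{2(z_0+z_1)}-\frac{h(z_1)}{2(z_0+z_2)}-\frac1{2(z_0+z_1+z_2)}\Big(\frac1{z_0+z_1}+\frac1{z_0+z_2}\Big).
\]
Restrict to the diagonal, and use \eqref{eq:EM} together with the identity
\[
H_P(N;a)=(N-1)\,\eta_{(1)}(N)^2-(2N-1)\,\eta_{(1)}(N)+2N-2.
\]
One finds $\zeta^\ren(P,a)=-1-\gamma^2/2$. The coefficient of $\gamma^2$ is $\frac12(b\star b)_P$, in agreement with Theorem~\ref{thm:main}.
\end{ex}

\begin{ex}
For the ladder $1>2$ with $a=(0,0)$, Eq.~\eqref{eq:EM} gives
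\[
\zeta_w^\ren(P,a)=\frac5{12}-\frac{w_2}{12(w_1+w_2)}.
\]
This is irrational if $w_1/w_2$ is, so the field $\Q(w)$ cannot be replaced by $\Q$.

The dependence on $w$ also matters when a tree is flattened into ladders, because merging two vertices adds their regulators. The tree of the previous example, now with $a=0$, has $\zeta_P(t,t,t)=2\zeta(t,t,t)+\zeta(t,2t)$. From $6\zeta(t,t,t)=\zeta(t)^3-3\zeta(t)\zeta(2t)+2\zeta(3t)$ we get $\zeta(t,t,t)\to-\frac5{16}$. So $\zeta^\ren(P,0)=-\frac58+\frac{13}{36}=-\frac{19}{72}$. Using $w=(1,1)$ on the merged ladder would give $-\frac58+\frac38=-\frac14$ instead. The flattening in \cite[Theorem~5.11(i)]{CGPZ} must therefore be read with merged regulators.
\end{ex}

\begin{ex}
For the ladder $1>2$ with $a=(1,2)$, we have
\[
\zeta_P(a+z)=\zeta(1+z_1)\zeta(2+z_2)-\zeta(2+z_2,1+z_1)-\zeta(3+z_1+z_2).
\]
Hence, for any inner product $Q$,
\[
E_Q\big(\zeta_P(a+z)\big)=\gamma\,\zeta(2)-2\zeta(3)+\frac{Q(z_1,z_2)}{Q(z_1,z_1)}\,\zeta'(2).
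\]
So the derivatives in Proposition~\ref{prop:generalQ} do occur. Theorem~\ref{thm:main}(ii) could extend to non-orthogonal regulators only if $\zeta'(2)$ were a rational polynomial in $\gamma$ and multiple zeta values. We do not expect this, but we cannot exclude it.
\end{ex}

\begin{thebibliography}{CGPZ2}

\bibitem[AET]{AET} S. Akiyama, S. Egami and Y. Tanigawa, \emph{Analytic continuation of multiple zeta-functions and their values at non-positive integers}, Acta Arith. {\bf 98} (2001), 107--116.

\bibitem[CCF]{CCF} P. Catoire, P. Clavier and K.-Y. Fan, \emph{Regularised double shuffle relations for planar arborified zeta values}, arXiv:2609.02346.

\bibitem[Cl]{Cl} P. Clavier, \emph{Double shuffle relations for arborified zeta values}, arXiv:1812.00777.

\bibitem[CGPZ]{CGPZ} P. Clavier, L. Guo, S. Paycha and B. Zhang, \emph{Renormalisation and locality: branched zeta values}, arXiv:1807.07630.

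\bibitem[CGPZ1]{CGPZ1} P. Clavier, L. Guo, S. Paycha and B. Zhang, \emph{An algebraic formulation of the locality principle in renormalisation}, Eur. J. Math. {\bf 5} (2019), 356--394.

\bibitem[CGPZ2]{CGPZ2} P. Clavier, L. Guo, S. Paycha and B. Zhang, \emph{Locality and renormalisation: universal properties and integrals on trees}, arXiv:1811.01215.

\bibitem[CK1]{CK1} A. Connes and D. Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. {\bf 210} (2000), 249--273.

\bibitem[CK2]{CK2} A. Connes and D. Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem II}, Comm. Math. Phys. {\bf 216} (2001), 215--241.

\bibitem[CEMP]{CEMP} C. Costermans, J.-Y. Enjalbert, Hoang Ngoc Minh and M. Petitot, \emph{Structure and asymptotic expansion of multiple harmonic sums}, Proceedings of ISSAC 2005, ACM, 2005.

\bibitem[GPZ1]{GPZ1} L. Guo, S. Paycha and B. Zhang, \emph{A conical approach to Laurent expansions for multivariate meromorphic germs with linear poles}, Pacific J. Math. {\bf 307} (2020), 159--196.

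\bibitem[GPZ2]{GPZ2} L. Guo, S. Paycha and B. Zhang, \emph{Locality Galois groups of meromorphic germs in several variables}, arXiv:2301.02300.

\bibitem[GZ]{GZ} L. Guo and B. Zhang, \emph{Renormalization of multiple zeta values}, J. Algebra {\bf 319} (2008), 3770--3809.

\bibitem[IKZ]{IKZ} K. Ihara, M. Kaneko and D. Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. {\bf 142} (2006), 307--338.

\bibitem[MP]{MP} D. Manchon and S. Paycha, \emph{Nested sums of symbols and renormalised multiple zeta values}, arXiv:math/0702135.

\bibitem[MOW]{MOW} K. Matsumoto, T. Onozuka and I. Wakabayashi, \emph{Laurent series expansions of multiple zeta-functions of Euler--Zagier type at integer points}, arXiv:1601.05918.

\bibitem[Mat]{Mat} J. Matuzas, \emph{Generic polar divisors and flag residues for root-system zeta functions}, arXiv:2607.18945.

\bibitem[NPY]{NPY} M. Nakasuji, O. Phuksuwan and Y. Yamasaki, \emph{On Schur multiple zeta functions: a combinatoric generalization of multiple zeta functions}, Adv. Math. {\bf 333} (2018), 570--619.

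\bibitem[Sa]{Sa} B. Saha, \emph{Multiple Stieltjes constants and Laurent type expansion of the multiple zeta functions at integer points}, arXiv:1902.04389.

\bibitem[Sh]{Sh} T. Shinohara, \emph{Multiple zeta functions at regular integer points}, arXiv:2209.04116.

\bibitem[Zh]{Zh} J. Zhao, \emph{Analytic continuation of multiple zeta functions}, Proc. Amer. Math. Soc. {\bf 128} (2000), 1275--1283.

\end{thebibliography}

\end{document}
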